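# The cutoff Boltzmann equation near a Maxwellian: sharp polynomial tails and critical spatial decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the cutoff Boltzmann equation in $\mathbb R^3$ for all potentials $-3<\gamma\le1$. We prove global stability of the Maxwellian under bounded perturbations with velocity tail $\langle v\rangle^{-k}$ for every $k>5$, and show that the stability estimate fails for $k\le5$. The data need not belong to $L^1_x$ or $L^2_x$, and may decay as slowly as $|x|^{-1}$. Data that also belong to $L^1_x$, with no smallness there, give the decay rate $t^{-3/4}$ in $L^2_x$. They give $t^{-3/2}$ in $L^\infty_x$ if $k>5+\max(-\gamma,0)/2$.

## 1. Introduction

### 1.1 Setting

We study $\partial_tF+v\cdot\nabla_xF=Q(F,F)$ for $x,v\in\mathbb R^3$, with

$$B=|v-u|^\gamma\, b\Big(\tfrac{v-u}{|v-u|}\cdot\sigma\Big),\qquad v',u'=\tfrac{v+u}2\pm\tfrac{|v-u|}2\sigma,\qquad -3<\gamma\le1 .$$

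The function $b$ is bounded, which is Grad's cutoff assumption of [DLL] in the $\sigma$-representation. We assume $b>0$ a.e.; this is used only for the coercivity (4.1). Without loss of generality $b$ is even. Define the symmetric bilinear operators

$$Q^+(f,g)=\iint Bf(u')g(v')\,d\sigma du,\qquad Q^-(f,g)=\tfrac12\iint B\,[f(u)g(v)+g(u)f(v)]\,d\sigma du,$$

and put $Q=Q^+-Q^-$ and $\bar Q=Q^++Q^-$. Let

$$\mu=(2\pi)^{-3/2}e^{-|v|^2/2},\qquad b_1=\int_{\mathbb S^2}b\,d\sigma,\qquad a=\max(-\gamma,0),$$

$$\nu=b_1|\cdot|^\gamma*\mu\sim\langle v\rangle^\gamma,\qquad \mathcal Kg=2Q^+(\mu,g)-b_1\mu\,(|\cdot|^\gamma*g).$$

We write $\bar{\mathcal K}$ for $\mathcal K$ with the minus sign replaced by a plus. Set

$$\mathcal Tg_0=e^{-\nu t}g_0(x-tv,v),\qquad \mathcal DH=\int_0^te^{-\nu(t-\tau)}H(\tau,x-(t-\tau)v,v)\,d\tau .$$

For a space $E$ of functions of $x$, let

$$|g|_{\ell,E}=\sup_v\langle v\rangle^\ell\|g(\cdot,v)\|_E,\qquad |g|_{\ell,q}=|g|_{\ell,L^q}.$$

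Suprema are essential suprema. Given $k$, a *mild solution* is $F=\mu+g$ with $|g(t)|_{k,\infty}$ locally bounded in $t$ and

$$g=\mathcal Tg_0+\mathcal D\big(\mathcal Kg+Q(g,g)\big).\tag{1.1}$$

Throughout, $r$ ranges over $\{1,\frac12,\frac14,\dots\}$. Let $\Delta_1$ be the Fourier projection in $x$ onto $\{|\xi|>\frac12\}$. For $r<1$, let $\Delta_r$ be the projection onto $\{\frac r2<|\xi|\le r\}$. For $s<\frac32$, let $X_s$ be the Banach space of functions $\chi$ with $\hat\chi\in L^1+L^2$ and

$$\|\chi\|_{X_s}=\|\chi\|_\infty+\sup_r r^s\|\Delta_r\chi\|_2<\infty .$$

We put $X=X_{1/2}$. Its low-frequency part is $\dot B^{1/2}_{2,\infty}$, which is critical for the Navier–Stokes scaling. The space $X$ contains $L^2\cap L^\infty$ and also $\langle x\rangle^{-1}$.

### 1.2 Known results

To my knowledge, the best result for this problem is that of Duan, Li and Liu [DLL]. They take $k\ge j\ge k_0$, with $k_0$ large and unspecified, and assume that

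$$|g_0|_{k+a,\infty}+|g_0|_{j+a,2}+|g_0|_{j+a,1}$$

is small. They obtain a global solution for which $|g(t)|_{k,\infty}+|g(t)|_{j,2}$ decays like $t^{-3/4}$ if $\gamma\ge0$, and like $t^{-3/4+\epsilon}$ if $\gamma<0$. Their Remarks 1.1 and 1.2 leave three questions open: removing the $L^1_x$ assumption, removing $\epsilon$, and proving the rate $t^{-3/2}$ in $L^\infty_x$.

The closest other results are the following.

* For hard spheres, compact support in $x$ and a sufficiently large weight, Lin, Wang and Wu [LWW] give pointwise bounds that include the rate $t^{-3/2}$.
* Polynomial tails in the whole space, with Sobolev regularity in $x$, are treated in [Ge] for hard spheres and in [CG, CDL] without cutoff.
* On the torus, Gualdani, Mischler and Mouhot [GMM] treat hard spheres in $L^1_vL^\infty_x(\langle v\rangle^m)$, $m>2$. Cao [Cao] treats all $\gamma\in(-3,1]$, with weights larger than $8$ in his $L^\infty$ theory. Bounded domains are treated in [BG].
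* For Gaussian tails, the $L^2\cap L^\infty$ theory is due to Ukai and Yang [UY]. Low-frequency Besov conditions are used in [LSX, LLZZ], together with positive regularity in $x$.

### 1.3 New results

**Theorem 1 (global stability).** *Let $-3<\gamma\le1$ and $k\ge j>5$. There are $\varepsilon_0,C>0$ such that, if $\mu+g_0\ge0$ and*

$$\varepsilon:=|g_0|_{j,X}+|g_0|_{k,\infty}\le\varepsilon_0,$$

*then there is a global mild solution with $\mu+g\ge0$ and*

$$|g(t)|_{j,X}+|g(t)|_{k,\infty}\le C\varepsilon,\tag{1.2}$$

$$\|g(t,\cdot,v)\|_\infty\le C\varepsilon\langle v\rangle^{-k}(1+\langle v\rangle^{-a}t)^{-1/2}.\tag{1.3}$$

*It is the unique mild solution satisfying*

$$\sup_v\langle v\rangle^{k+\gamma}\int_0^T\|g(t,\cdot,v)\|_\infty\,dt<\infty\quad\text{for all }T.\tag{1.4}$$

*If $k>5+\gamma$, in particular if $\gamma\le0$, it is the unique mild solution.*

**Theorem 2 (decay).** *In Theorem 1, suppose also that $A:=\varepsilon+|g_0|_{j,p}<\infty$ for some $p\in[1,2]$. Put $\theta=\frac32(\frac1p-\frac12)$. Then*

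$$\|g(t,\cdot,v)\|_2\le C'A\,\langle v\rangle^{-j}(1+\langle v\rangle^{-a}t)^{-\theta}.$$

*If $p\ge\frac32$ or $j>5+\frac a2$ (the latter is automatic for $\gamma\ge0$), then also*

$$\|g(t,\cdot,v)\|_\infty\le C'A\,\langle v\rangle^{-k}(1+\langle v\rangle^{-a}t)^{-3/(2p)}.$$

*Here $C'$ depends only on $B,j,k,p$ and an upper bound for $A$.*

**Theorem 3 (the exponent 5 is sharp).** *Let $-3<\gamma\le1$ and $0<\eta<1$. There are $T>0$ and data $g_0$, compactly supported in $v$ and admissible in Theorem 1 with $j=k=7$, whose solution satisfies*

$$|g_0|_{5,2}+|g_0|_{5,\infty}\le\eta,\qquad |g(T)|_{0,2}\ge\eta^{-1},\qquad |g(T)|_{0,X}\ge\eta^{-1}|g_0|_{5,X}.$$

*Hence, for $0\le j=k\le5$, estimate (1.2) fails, and $\mu$ is unstable in the norm $|\cdot|_{k,2}+|\cdot|_{k,\infty}$.*

Theorems 1 and 2 answer the three questions of [DLL]. They also replace the large $k_0$ by the sharp finite-energy threshold, lose no weight in (1.2), and remove the $L^2_x$ assumption.

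For example, $g_0=c\langle x\rangle^{-1}\langle v\rangle^{-k}$ is admissible for small $c>0$, although it lies in no $L^p_x$ with $p\le3$. So is $cR^{-1}\chi(x/R)\langle v\rangle^{-k}$ for $0\le\chi\in C_c^\infty$, uniformly in $R\ge1$.

The rates in Theorem 2 are those of the heat semigroup. We do not prove matching lower bounds.

**Method.** We use Caflisch's decomposition [Ca] in the form used in [CG, CDL, LWW], Guo's $L^2$–$L^\infty$ argument [G2], and a compensating function as in Kawashima [K]. Working in $\dot B^{1/2}_{2,\infty}$ without time decay is an idea from Navier–Stokes theory [CP].

Two points give the improvement. First, $\nu^{-1}\bar{\mathcal K}$ contracts the tail $\langle v\rangle^{-m}$ at large velocities as soon as $m>5+\gamma$. For hard potentials we apply this to the time integral of the solution, for which $m=k+\gamma$. Second, a dyadic estimate shows that microscopic sources gain one power of the frequency, even without a spectral gap.

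### 1.4 The spaces $X_s$

Bernstein's inequalities give $\|\Delta_r\chi\|_\infty\lesssim r^{3/2}\|\Delta_r\chi\|_2$ for $r<1$, and

$$L^p\cap L^\infty\subset X_{-3(1/p-1/2)}\quad(1\le p\le2).$$

Also $X_s\subset X_{s'}$ for $s\le s'$, and $X_s\subset L^2$ for $s<0$. The norms are translation invariant and satisfy Minkowski's integral inequality.

**Lemma 1.1.** *If $0<s,s'<\frac32$, then $\|\chi\zeta\|_{X_{s+s'-3/2}}\lesssim\|\chi\|_{X_s}\|\zeta\|_{X_{s'}}$. In particular $X\cdot X\subset X_{-1/2}\subset X$.*

*Proof.* Normalize both norms to 1 and fix $r$. Let $\chi^-=\sum_{r'\le r/4}\Delta_{r'}\chi$ and $\chi^+=\chi-\chi^-$. Then $\|\chi^-\|_\infty\lesssim r^{3/2-s}$ and $\|\chi^+\|_2\lesssim r^{-s}$. Split $\zeta$ in the same way.

The product $\chi^-\zeta^-$ has integrable Fourier transform and is annihilated by $\Delta_r$. The two mixed products have $L^2$ norm $\lesssim r^{3/2-s-s'}$. For $r<1$,

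$$\|\Delta_r(\chi^+\zeta^+)\|_2\lesssim r^{3/2}\|\chi^+\zeta^+\|_1\lesssim r^{3/2-s-s'}.$$

For $r=1$, use $\|\chi^+\|_\infty\|\zeta^+\|_2\lesssim1$. ∎

## 2. Collision estimates with the sharp exponent

Let $0<m\le m'$. Call $\phi>0$ a *weight of type $(m,m')$* if

$$\Big(\frac{\langle v\rangle}{\langle w\rangle}\Big)^{m'}\le\frac{\phi(w)}{\phi(v)}\le\Big(\frac{\langle v\rangle}{\langle w\rangle}\Big)^{m}\qquad\text{whenever }|w|\ge|v|.$$

Let $\Phi$ be the symmetric function with $\Phi(w,z)=\phi(w)\langle z\rangle^{-4}$ for $|z|\le|w|$.

**Lemma 2.1.** *The constants below depend on $\phi$ only through $m,m'$.*

*(a) If $m>3+\gamma$, then*

$$\iint B\,[\Phi(v',u')+\Phi(v,u)]\,d\sigma du+\bar Q(\sqrt\mu,\phi)+\bar{\mathcal K}\phi\le C\nu\phi .$$

*(b) If $m>5+\gamma$, there are $\lambda_0<1$ and $M$ such that $\bar{\mathcal K}\phi\le\lambda_0\nu\phi$ for $|v|>M$.*

*Proof.* Carleman's representation (see [V]) reads

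$$\iint B\,\Psi(v',u')\,d\sigma du=4\int_{\mathbb R^3}\frac{dz}{|v-z|}\int_{w\in v+(v-z)^\perp}\rho^{\gamma-1}b(2c^2-1)\Psi(w,z)\,dw,\tag{2.1}$$

where $\rho=|w-z|$ and $c=|v-z|/\rho\in(0,1]$. In polar coordinates on the plane, $dw=\rho\,d\rho\,de$, with $\rho\ge|v-z|$ and $e$ on a unit circle. Energy conservation gives $|v|^2\le|w|^2+|z|^2$. We also use

$$\int|v-z|^{d}\langle z\rangle^{-4}dz\lesssim\langle v\rangle^d\qquad(-3<d\le0).\tag{2.2}$$

(a) Since $b$ is even, in the gain term it suffices to treat $|z|\le|w|$. There $|v|\le\sqrt2|w|$ and $\rho\le2|w|$, so

$$\phi(w)\lesssim\phi(v)(1+\rho/\langle v\rangle)^{-m}.$$

Choose $d\in[0,2)$ with $\gamma+d>-1$, and insert the factor $(\rho/|v-z|)^d\ge1$ in (2.1). The gain term is at most

$$C\phi(v)\int\frac{\langle z\rangle^{-4}\,dz}{|v-z|^{1+d}}\int_0^\infty\rho^{\gamma+d}\Big(1+\frac\rho{\langle v\rangle}\Big)^{-m}d\rho\lesssim\phi(v)\langle v\rangle^\gamma .$$

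In the loss term, the region $|u|\le|v|$ contributes $O(\nu\phi)$. This follows from (2.2) if $\gamma\le0$, and from $|v-u|\le2|v|$ if $\gamma>0$. The region $|u|\ge|v|$ contributes at most

$$C\langle v\rangle^{-4}\phi(v)\int_0^\infty\rho^{2+\gamma}(1+\rho/\langle v\rangle)^{-m}d\rho\lesssim\nu\phi .$$

Finally, $\phi(w)\sqrt{\mu(z)}\lesssim\Phi(w,z)$ for all $w,z$, because $\phi(w)\le\langle z\rangle^{m'}\phi(z)$ when $|w|\le|z|$. This bounds $\bar Q(\sqrt\mu,\phi)$, and $\bar{\mathcal K}\phi\le2\bar Q(\sqrt\mu,\phi)$.

(b) Let $|v|\to\infty$. By (a),

$$b_1\mu\,(|\cdot|^\gamma*\phi)\le2\sqrt\mu\,\bar Q(\sqrt\mu,\phi)=o(\nu\phi).$$

Apply (2.1) with $\Psi=\phi(w)\mu(z)$. The region $|z|\ge|v|^{1/2}$ contributes $o(\nu\phi)$, because there $\mu(z)\le e^{-|v|/4}\sqrt{\mu(z)}$.

In the region $|z|\le|v|^{1/2}$ we have $|v-z|=(1+o(1))|v|$ and $|w|\ge\rho-|z|\ge(|v|-2|z|)/c$. Thus $\langle v\rangle/\langle w\rangle\le(1+o(1))c$, and so $\phi(w)\le(1+o(1))c^m\phi(v)$, uniformly in $w$ and $z$. Changing variables from $\rho$ to $c$ gives

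$$2Q^+(\mu,\phi)\le|v|^\gamma\phi(v)\Big(16\pi\int_0^1b(2c^2-1)c^{m-2-\gamma}dc+o(1)\Big).$$

Now $\nu=(b_1+o(1))|v|^\gamma$ and $b_1=8\pi\int_0^1b(2c^2-1)c\,dc$. Hence

$$\bar{\mathcal K}\phi\le(\Lambda(m)+o(1))\nu\phi,\qquad\Lambda(m)=\frac{2\int_0^1b(2c^2-1)c^{m-2-\gamma}dc}{\int_0^1b(2c^2-1)c\,dc}.$$

With $y=2c^2-1$, evenness of $b$ gives

$$\Lambda(5+\gamma)=\frac{\int_{-1}^1(1+y)b(y)\,dy}{\int_{-1}^1b(y)\,dy}=1 .$$

Since $\Lambda$ is strictly decreasing, (b) follows. ∎

## 3. The polynomial part

Fix $\beta\in(1,2)$ with $a(\beta-1)<j-5$. If $j>5+\frac a2$, choose $\beta>\frac32$.

When $\gamma>0$, put $k_1=k-\gamma$ if $k>5+\gamma$ and $k_1=k$ otherwise, and let $n_0=(5+k_1)/2$. Below, $n$ is $j$ or $k$, or also $n_0$ when $\gamma>0$.

Let $E$ be $L^q$ ($1\le q\le\infty$) or $X$, and let $E^\sharp$ be $L^\infty$ or $X$ respectively. Write $G(t,v)=\|g(t,\cdot,v)\|_E$. For a small $\delta>0$, we define a solution space $Z=Z_{n,E}$ and a source space $Z'$.

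* If $\gamma\le0$, let $\phi_t=\langle v\rangle^{-n}(1+\delta\langle v\rangle^{-a}t)^{-\beta}$ and
$$\|g\|_Z=\sup_{t,v}\frac G{\phi_t},\qquad\|g\|_{Z'}=\sup_{t,v}\frac G{\nu\phi_t}.$$
* If $\gamma>0$, let $\phi=\langle v\rangle^{-n-\gamma}$ and
$$\|g\|_Z=\sup_v\frac1\phi\Big(\int_0^\infty e^{\delta t}G\,dt+\frac\delta\nu\sup_te^{\delta t}G\Big),\qquad\|g\|_{Z'}=\sup_v\frac1{\nu\phi}\int_0^\infty e^{\delta t}G\,dt .$$

We write $Z_{n,q}$ when $E=L^q$. In both cases

$$G(t,v)\le C_\delta\|g\|_Z\,\langle v\rangle^{-n}(1+\langle v\rangle^{-a}t)^{-\beta}.\tag{3.1}$$

**Lemma 3.1.** *There are $\delta,M,C$ and $\lambda<1$, independent of $E$, such that:*

*(a)* $\|\mathcal Tg_0\|_Z\le C|g_0|_{n,E}$;

*(b)* $\|\mathcal D\mathbf 1_{|v|>M}\mathcal Kg\|_Z\le\lambda\|g\|_Z$;

*(c)* $\|\mathcal DQ(g,\tilde g+\sqrt\mu f)\|_Z\le C\|g\|_Z\big(\|\tilde g\|_{Z_{n,E^\sharp}}+\sup_t|f(t)|_{0,E^\sharp}\big)$;

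*(d)* $\sup_{|v|\le M}\|\mathcal Kg(t,\cdot,v)\|_E\le C(1+t)^{-\beta}\|g\|_Z$.

*The same bounds hold for $\bar{\mathcal K}$ and $\bar Q$.*

*Proof.* We first show, with $C$ independent of small $\delta$, that

$$\|\mathcal DH\|_Z\le(1+C\delta)\|H\|_{Z'}.\tag{3.2}$$

If $\gamma\le0$, then $\phi_\tau\le e^{C\delta\nu(t-\tau)}\phi_t$ for $\tau\le t$. Hence

$$\int_0^te^{-\nu(t-\tau)}\nu\phi_\tau\,d\tau\le(1-C\delta)^{-1}\phi_t .$$

If $\gamma>0$, put $I(v)=\int_0^\infty e^{\delta t}\|H\|_E\,dt$. Then

$$\int_0^\infty e^{\delta t}\|\mathcal DH\|_E\,dt\le\frac I{\nu-\delta},\qquad\sup_te^{\delta t}\|\mathcal DH\|_E\le I,$$

and $\inf\nu>0$. This proves (3.2). The same computations give (a).

The weight $\phi_t$ has type $(n-a\beta,n)$ for all $t$ and $\delta$. The weight $\phi$ has type $(n+\gamma,n+\gamma)$. In both cases the first exponent exceeds $5+\gamma$. Minkowski's inequality, Tonelli's theorem and Lemma 2.1(b) give

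$$\|\mathbf 1_{|v|>M}\mathcal Kg\|_{Z'}\le\lambda_0\|g\|_Z,$$

with $M$ and $\lambda_0<1$ independent of $\delta$. Fix $\delta$ so small that $\lambda=(1+C\delta)\lambda_0<1$. This proves (b).

For (c), normalize the norms of $g$ and $\tilde g$ to 1, and put $\tilde G=\|\tilde g\|_{E^\sharp}$. If $\gamma\le0$, then $G(t,w)\tilde G(t,z)\le\Phi(w,z)$, with $\Phi$ built from $\phi_t$. If $\gamma>0$, take the factor with the larger velocity in $L^1_t$ and the other in $L^\infty_t$. This gives

$$\int_0^\infty e^{\delta t}G(t,w)\tilde G(t,z)\,dt\lesssim\Phi(w,z).$$

In both cases Lemma 2.1(a) gives $\|Q(g,\tilde g)\|_{Z'}\lesssim1$. The bound on $\bar Q(\sqrt\mu,\phi)$ controls $Q(g,\sqrt\mu f)$ in $Z'$. Now apply (3.2).

For (d), use Lemma 2.1(a) with the weight $\phi_t$ if $\gamma\le0$. If $\gamma>0$, use it with the weight $\langle v\rangle^{-n}$, together with (3.1). ∎

## 4. The Gaussian part

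Let $K=\mu^{-1/2}\mathcal K\mu^{1/2}$ and $L=\nu-K$. Let $P$ be the $L^2_v$-orthogonal projection onto $\mathcal N=\operatorname{span}\{1,v,|v|^2\}\sqrt\mu$. Write $\varphi^\perp=\varphi-P\varphi$ and $\|\varphi\|_\nu=\|\nu^{1/2}\varphi\|$. An unlabelled norm is that of $L^2_v$ or $L^2_{x,v}$, as appropriate.

We use the following classical facts; see [G1], [DHWY, §2] and [DLL, Lemmas 2.3–2.4]. The operator $L$ is self-adjoint with kernel $\mathcal N$, and

$$\langle L\varphi,\varphi\rangle\ge c\|\varphi^\perp\|_\nu^2.\tag{4.1}$$

The operator $K$ has a symmetric kernel $\mathsf k$ satisfying, for every $\ell\ge0$,

$$|\mathsf k(v,w)|\le C|v-w|^{-\frac{3-\gamma}2}e^{-c|v-w|^2},\qquad\int|\mathsf k(v,w)|\langle v-w\rangle^\ell dw\le C_\ell\langle v\rangle^{-1-a}.\tag{4.2}$$

Thus $K$ is bounded on $L^2_v$ and for each norm $|\cdot|_{\ell,E}$. Also $|\langle L\varphi,\tilde\varphi\rangle|\lesssim\|\varphi\|_\nu\|\tilde\varphi\|_\nu$.

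Let $f=\mathcal UH$ be the solution of $f=\mathcal D(Kf+H)$, that is,

$$\partial_tf+v\cdot\nabla_xf+Lf=H,\qquad f(0)=0 .$$

The Volterra series shows that $|f(t)|_{\ell,E}$ is locally bounded whenever $|H(t)|_{\ell-\gamma,E}$ is. The operator $\mathcal U$ commutes with each $\Delta_r$. Put

$$[f]_2=\|f\|,\qquad[f]_\infty=\sum_rr^{3/2}\|\Delta_rf\|.$$

**Lemma 4.1.** *Let $\ell,N\ge0$ and $q\in\{2,\infty\}$. If $q=\infty$, assume that $|H(t)|_{\ell-\gamma,X_s}$ is locally bounded for some $s$. Then $f=\mathcal UH$ satisfies*

$$|f(T)|_{\ell,q}\le C\sup_{t\le T}(1+T-t)^{-N}\big(|H(t)|_{\ell-\gamma+aN,q}+[f(t)]_q\big).$$

*Proof.* Call the supremum $Y$, and assume it is finite. Let

$$\psi(t,v)=\langle v\rangle^{-\ell}(1+\langle v\rangle^{-a}(T-t))^N,\qquad\Xi=\sup_{t\le T}\sup_v\frac{\|f(t,\cdot,v)\|_q}{\psi(t,v)}<\infty.$$

It suffices to prove $\Xi\lesssim Y$. For $\tau\le t\le T$,

$$\psi(\tau,v)\lesssim e^{\nu(t-\tau)/2}\psi(t,v),\qquad\psi(t,w)\lesssim\langle v-w\rangle^{\ell+aN}\psi(t,v),\qquad\|H(t,\cdot,v)\|_q\lesssim Y\nu\psi(t,v).$$

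Let $\eta>0$. By (4.2) there is $R=R(\eta)$ such that the part of $\mathsf k$ outside $\{|v|,|w|\le R,\ |v-w|\ge1/R\}$ satisfies

$$\int|\mathsf k|\langle v-w\rangle^{\ell+aN}dw\le\eta\nu(v).$$

The remaining part of $\mathsf k$ is bounded. With $m_R(t,x)=\int_{|w|\le R}|f(t,x,w)|\,dw$, we obtain

$$|f|\le e_\eta+C_\eta\mathbf 1_{|v|\le R}\,\mathcal Dm_R,\qquad\|e_\eta(t,\cdot,v)\|_q\le C(Y+\eta\Xi)\psi(t,v),\tag{4.3}$$

where $C$ is independent of $\eta$.

First take $\eta=1/(2C)$, and call the corresponding radius $R_1$. Then

$$\Xi\lesssim Y+\sup_{t\le T}(1+T-t)^{-N}\|m_{R_1}(t)\|_q.\tag{4.4}$$

For $q=2$ this finishes the proof, since $\|m_{R_1}\|_2\lesssim\|f\|$.

For $q=\infty$, integrate (4.3), with a new $\eta$, over $|v|\le R_1$:

$$m_{R_1}(t,x)\le C(Y+\eta\Xi)(1+T-t)^N+C_\eta\int_0^te^{-c(t-\tau)}I(\tau)\,d\tau,$$

$$I(\tau)=\int_{|v|\le R_1}m_R(\tau,x-(t-\tau)v)\,dv.$$

We have two bounds:

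$$I(\tau)\le C_\eta\Xi(1+T-\tau)^N,\qquad I(\tau)\le C_\eta\big(1+(t-\tau)^{-3/2}\big)[f(\tau)]_\infty .$$

For the second, write $f=\sum_r\Delta_rf$. Use Bernstein's inequality for $r<1$. For $r=1$, use Cauchy–Schwarz and the substitution $y=x-(t-\tau)v$.

Apply the first bound for $t-\tau\le\eta'<1$, and the second otherwise. Then (4.4) gives

$$\Xi\le C_{\eta,\eta'}Y+(C\eta+C_\eta\eta')\Xi.$$

Choose $\eta$ small, and then $\eta'$ small. ∎

**Lemma 4.2.** *Let $f=\mathcal UH$. Put $H_r(\tau)=|\Delta_rH(\tau)|_{8-\gamma,2}$ and $W(\tau)=(1+r^2(t-\tau))^{-2}H_r(\tau)$. Uniformly in $r$ and $t$,*

$$\|\Delta_rf(t)\|\lesssim\|W\|_{L^\infty(0,t)}+\|W\|_{L^1(0,t)}.$$

*If $PH=0$, the $L^1$ norm may be replaced by the $L^2$ norm.*

*Proof. Step 1: a Lyapunov functional.* Let $V$ be multiplication by $v\cdot\xi/|\xi|$, and let $P_0$ be the projection onto $\sqrt\mu$. For $\varphi\in\mathcal N$,

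$$\langle[P,V]V\varphi,\varphi\rangle=\|(V\varphi)^\perp\|^2.$$

This vanishes only for multiples of $\sqrt\mu$, while $\langle[P_0,V]V\sqrt\mu,\sqrt\mu\rangle=1$. Hence, for a small fixed $\kappa_0>0$, the skew-adjoint operator $J=[P+\kappa_0P_0,V]$ satisfies $\operatorname{Re}\langle JV\varphi,\varphi\rangle\ge c\|\varphi\|^2$ on $\mathcal N$. By rotation invariance, $c$ is independent of $\xi$.

The operators $J$ and $JV$ have finite rank and involve only moments against polynomials times $\sqrt\mu$. So, for general $\varphi$,

$$\operatorname{Re}\langle JV\varphi,\varphi\rangle\ge c\|\varphi\|_\nu^2-C\|\varphi^\perp\|_\nu^2,\qquad|\langle JL\varphi,\varphi\rangle|\lesssim\|\varphi^\perp\|_\nu\|\varphi\|_\nu .$$

For small $\kappa>0$, define

$$\mathcal E=\|\hat f\|^2-\kappa\frac{|\xi|}{1+|\xi|^2}\langle iJ\hat f,\hat f\rangle\sim\|\hat f\|^2 .$$

We differentiate using $\partial_t\hat f=-i|\xi|V\hat f-L\hat f+\hat H$. This is legitimate for a.e. $\xi$ in the frequency set of $\Delta_r$, since $|\Delta_rf|_{8,2}$ is locally bounded. The terms not containing $H$ are at most

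$$-(c-C\kappa)\|\hat f^\perp\|_\nu^2-c\kappa\frac{|\xi|^2}{1+|\xi|^2}\|\hat f\|_\nu^2+C\kappa\frac{|\xi|}{1+|\xi|^2}\|\hat f^\perp\|_\nu\|\hat f\|_\nu .$$

If $PH=0$, we also use $\langle\hat H,\hat f\rangle=\langle\hat H,\hat f^\perp\rangle$ and $|\langle J\hat H,\hat f\rangle|\lesssim\|\nu^{-1/2}\hat H\|\|\hat f\|_\nu$. For small fixed $\kappa$, Young's inequality gives

$$\partial_t\mathcal E+c\frac{|\xi|^2}{1+|\xi|^2}\|\hat f\|_\nu^2\le\begin{cases}C\|\hat H\|\|\hat f\|&\text{in general},\\ C\|\nu^{-1/2}\hat H\|^2&\text{if }PH=0.\end{cases}\tag{4.5}$$

*Step 2: compensating for the missing spectral gap.* Replace $f,H$ by $\Delta_rf,\Delta_rH$. On their Fourier support, $|\xi|^2/(1+|\xi|^2)\ge r^2/5$. Let $y=\int\mathcal E\,d\xi\sim\|f\|^2$. For $0<\eta\le1$, put

$$\omega(\tau)=(1+\eta r^2(t-\tau))^{-2},\qquad\Xi=\sup_{\tau\le t}\omega\|f\|.$$

Since $(\omega^2)'\le4\eta r^2\omega^2$, (4.5) gives

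$$(\omega^2y)'+\eta r^2\omega^2y\le r^2\omega^2\big(C\eta\|f\|^2-c\|f\|_\nu^2\big)+C\mathcal F.\tag{4.6}$$

Here $\mathcal F=\Xi\omega H_r$ in general, and $\mathcal F=\omega^2H_r^2$ if $PH=0$. The expression in parentheses is at most

$$C\eta|f|_{2,2}^2\int_{\{c\nu<C\eta\}}\langle v\rangle^{-4}dv=\eta\,o(1)\,|f|_{2,2}^2\qquad(\eta\to0).$$

For $\tau'\le\tau$ we have $\omega(\tau)(1+\tau-\tau')^{-2}\le\omega(\tau')$. So Lemma 4.1, with $\ell=N=q=2$, gives

$$\omega|f|_{2,2}\lesssim\Xi+\sup\omega H_r,$$

uniformly in $\eta$ and $r$. Integrating (4.6) with the factor $e^{\eta r^2\tau}$ yields

$$\Xi^2\le o(1)(\Xi+\sup\omega H_r)^2+C\int_0^t\mathcal F\,d\tau.$$

Fix $\eta$ small and absorb the terms containing $\Xi$. Since $\omega H_r\sim W$ and $\omega(t)=1$, the lemma follows. ∎

Let $(E,\alpha)_\ell$ denote the space with norm $\sup_t(1+t)^\alpha|f(t)|_{\ell,E}$.

**Proposition 4.3.** *Let $\ell\ge8$, $s<\frac32$ and $-\frac14\le\vartheta\le\frac34$. In each row below, $\mathcal U$ maps the source space with weight $\ell-\gamma$ boundedly into the target space with weight $\ell-6$. If the target rate is $0$, the target weight may be taken to be $\ell$. Rows (M1)–(M4) assume $PH=0$.*

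| | Source | Target | Condition |
|---|---|---|---|
| (S1) | $(X_{-2\vartheta},\beta)$ | $(X_s,\vartheta+\frac s2)$ | $0\le\vartheta+\frac s2\le\beta$ |
| (S2) | $(X_{-2\vartheta},\beta)$ | $(L^\infty,\vartheta+\frac34)$ | $\vartheta+\frac34<\beta$ |
| (S3) | $(X_{-2\vartheta}\cap L^2,\beta)$ | $(L^2,\vartheta)$ | $\vartheta\ge0$ |
| (M1) | $(X_{s-1},\alpha)$ | $(X_s,\alpha)$ | $0\le\alpha<\frac12$ |
| (M2) | $(X_{-1/2},0)\cap(X_1,\frac34)$ | $(L^\infty,\frac12)$ | |
| (M3) | $(X_{-3/2},\alpha)$ | $(L^2,\alpha)$ | $0\le\alpha\le\frac34$ |
| (M4) | $(X_{-3/2},\alpha)\cap(X_0,\alpha+\frac34)$ | $(L^\infty,\alpha+\frac34)$ | $0\le\alpha\le\frac34$ |

*Proof.* Normalize the source norm to 1. In each row, the source belongs to the target spatial space and decays at least at the target rate, which is at most 2.

Apply Lemma 4.1 with $N=2$, which loses the weight $2a\le6$, or with $N=0$ if the rate is zero. For the target $X_s$, apply it to each $\Delta_rf$ with $q=2$ and to $f$ with $q=\infty$. Note that $[f]_\infty\lesssim\sup_rr^s\|\Delta_rf\|$. It therefore suffices to prove the target rate for $\sup_rr^s\|\Delta_rf\|$, $[f]_\infty$ or $\|f\|$, as appropriate. We use

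$$\sum_rr^{2d}(1+r^2t)^{-N}\lesssim(1+t)^{-d}\qquad(0<d<N).\tag{4.7}$$

*Rows (S1)–(S3).* Here $H_r\le r^{2\vartheta}(1+\tau)^{-\beta}$. Split the time interval in Lemma 4.2 at $t/2$. Since $1<\beta<2$,

$$\|\Delta_rf(t)\|\lesssim r^{2\vartheta}\Big[(1+r^2t)^{-2}+(1+t)^{-\beta}\min(1+t,r^{-2})\Big]\lesssim r^{2\vartheta}(1+r^2t)^{-\beta}.$$

This gives (S1). With (4.7) it gives (S2), and (S3) for $\vartheta>0$. For $\vartheta=0$, use $\|f(t)\|\le\int_0^t\|H\|\,d\tau$.

*Rows (M1)–(M4).* The same splitting gives

$$\|\Delta_rf(t)\|\lesssim(1+r^2t)^{-2}\|H_r\|_{(L^2\cap L^\infty)(0,t)}+r^{-1}\sup_{[t/2,t]}H_r.\tag{4.8}$$

In (M1), $H_r\le r^{1-s}(1+\tau)^{-\alpha}$. So (4.8) is at most

$$Cr^{-s}(1+t)^{-\alpha}\big[r(1+t)^{1/2}(1+r^2t)^{-2}+1\big],$$

and the bracket is bounded.

In (M2), (4.8) gives

$$[f]_\infty\lesssim(1+t)^{1/2}\sum_rr^2(1+r^2t)^{-2}+\sum_r\min\big(r,\,r^{-1/2}(1+t)^{-3/4}\big)\lesssim(1+t)^{-1/2}.$$

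In (M3) and (M4), we have $H_r(\tau)\le r^{3/2}(1+t)^{3/4-\alpha}(1+\tau)^{-3/4}$ for $\tau\le t$. The first term of (4.8) is then at most

$$Cr^{3/2}(1+r^2t)^{-2}(1+t)^{3/4-\alpha}.$$

The second term is at most $Cr^{1/2}(1+t)^{-\alpha}$ in (M3), and at most $Cr^{-1}(1+t)^{-\alpha-3/4}$ in (M4). Sum over $r$, with the extra factor $r^{3/2}$ in (M4), and use (4.7). ∎

Finally, let $\Gamma(f,\tilde f)=\mu^{-1/2}Q(\sqrt\mu f,\sqrt\mu\tilde f)$. The collision invariants give $P\Gamma=0$. If multiplication is bounded from $E_1\times E_2$ to $E$, then for $\ell\ge0$

$$|\Gamma(f,\tilde f)|_{\ell-\gamma,E}\lesssim|f|_{\ell,E_1}|\tilde f|_{0,E_2}+|\tilde f|_{\ell,E_1}|f|_{0,E_2}.\tag{4.9}$$

Indeed, every term of $\Gamma$ is an integral against $B\sqrt{\mu(u)}\,d\sigma du$, whose mass is $O(\langle v\rangle^\gamma)$. In every term, one factor is evaluated at a velocity of size at least $|v|/\sqrt2$. We put the weight on that factor.

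## 5. Existence, uniqueness and positivity

### Existence

We look for $g=g_1+\sqrt\mu f$, where

$$g_1=\mathcal Tg_0+\mathcal D\big(\mathbf 1_{|v|>M}\mathcal Kg_1+Q(g_1,g_1+2\sqrt\mu f)\big),\tag{5.1}$$

$$f=\mathcal U(S+h),\qquad S=\mu^{-1/2}\mathbf 1_{|v|\le M}\mathcal Kg_1,\qquad h=\Gamma(f,f).\tag{5.2}$$

These equations imply (1.1). We work in the Banach space

$$\mathcal X=(Z_{j,X}\cap Z_{k,\infty})\times(X,0)_{50}.$$

The required bounds are as follows.

* By Lemma 3.1(b), $I-\mathcal D\mathbf 1_{|v|>M}\mathcal K$ is invertible on the first factor.
* By Lemma 3.1(c), the quadratic term in (5.1) is bounded.
* By Lemma 3.1(d), $g_1\mapsto S$ is bounded into $(X,\beta)_\ell$ for every $\ell$. By (S1) with $\vartheta=-\frac14$ and $s=\frac12$, the map $g_1\mapsto\mathcal US$ is bounded into $(X,0)_{50}$.
* By Lemma 1.1, (4.9) and (M1) with $s=\frac12$, $\alpha=0$, the bilinear map $\mathcal U\Gamma$ is bounded on $(X,0)_{50}$.

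Invert the linear part of (5.1) and substitute the result into $S$. The system becomes

$$\mathbf z=\mathbf z_0+\mathcal B(\mathbf z,\mathbf z),\qquad\mathbf z=(g_1,f).$$

Here $\mathcal B$ is a bounded bilinear map on $\mathcal X$, and $\mathbf z_0$ solves the linearized system, with $\|\mathbf z_0\|_{\mathcal X}\lesssim\varepsilon$. For small $\varepsilon_0$, the contraction principle gives a solution with

$$\|\mathbf z\|_{\mathcal X}\lesssim\varepsilon,\qquad\|\mathbf z-\mathbf z_0\|_{\mathcal X}\lesssim\varepsilon^2.\tag{5.3}$$

This proves (1.2) and (1.4).

### A comparison lemma

**Lemma 5.1.** *Let $g$ be this solution, with $\varepsilon_0$ small enough. Let $d\ge0$, with $|d(t)|_{k,\infty}$ locally bounded. If $k\le5+\gamma$, assume also that $d$ satisfies (1.4). If*

$$d\le\mathcal D\big(\bar{\mathcal K}d+2\bar Q(d,|g|)+\bar Q(d,d)\big),\tag{5.4}$$

*then $d=0$.*

*Proof.* By Lemma 2.1(a) with $\phi=\langle v\rangle^{-k}$, the source in (5.4) is at most $C\nu\langle v\rangle^{-k}|d(t)|_{k,\infty}$ on each bounded time interval. If $\gamma\le0$, then $\nu$ is bounded, and Gronwall's lemma gives $d=0$.

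Let $\gamma>0$, and put $y(T)=\|\mathbf 1_{t\le T}d\|_{Z_{n_0,\infty}}$ for $T\le1$. By hypothesis,

$$\sup_{t\le1}\|d\|_{L^\infty_x}+\nu\int_0^1\|d\|_{L^\infty_x}dt\lesssim\langle v\rangle^{-k_1}.$$

So velocities $|v|>R$ contribute $O(R^{n_0-k_1})$ to $y(T)$. For $|v|\le R$, (5.4) gives $d\le C_Rt$. Since $n_0<k_1$, it follows that $y(T)\to0$ as $T\to0$.

Lemma 3.1, (3.2) and $|g|\le|g_1|+\sqrt\mu|f|$ give

$$y\le(\lambda+CT+C\varepsilon+Cy)\,y.$$

Hence $y(T)=0$ for small $T$. Forward time translation does not increase the norms of $g_1$ and $f$. The argument can therefore be restarted at any time up to which $d$ vanishes, and $d=0$. ∎

### Uniqueness and positivity

If $\tilde g$ is another solution in the stated class, then $d=|\tilde g-g|$ satisfies (5.4). This proves uniqueness.

For positivity, let $F=\mu+g$ and $d=\max(-F,0)\le|g|$. Along almost every characteristic, $F$ is absolutely continuous with derivative $Q(F,F)$. Since $Q^+(F,F)\ge-2Q^+(\mu+|g|,d)$, we get

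$$(\partial_t+v\cdot\nabla_x+\nu)d\le2Q^+(\mu+|g|,d)+b_1(|\cdot|^\gamma*|g|)\,d .$$

As $d(0)=0$, (5.4) holds, and so $F\ge0$.

## 6. Decay

We omit the velocity weights from the notation. The source $S$ has compact support in $v$, so it has every weight. The function $f$ starts with weight 50, and each use of (4.9) followed by Proposition 4.3 loses at most 6. No chain of estimates below has more than seven such steps, so every weight stays at least 8.

### An absorption principle

Fix $0<s<\frac32$ and $0\le\alpha<\frac12$. We claim that, for small $\varepsilon_0$,

$$\|f\|_{(X_s,\alpha)_{44}}\le2\|\mathcal US\|_{(X_s,\alpha)_{44}}.\tag{6.1}$$

Assume the right side is finite. Since $h\in(X_{-1/2},0)_{50-\gamma}$, the quantity $|\mathcal Uh(t)|_{50,X_s}$ is locally bounded. So the norm of $f$ restricted to $[0,T]$ is finite. By Lemma 1.1 and (4.9),

$$|h|_{50-\gamma,X_{s-1}}\lesssim|f|_{50,X}|f|_{0,X_s}\lesssim\varepsilon|f|_{44,X_s}.$$

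Apply (M1) to $\mathbf 1_{t\le T}h$, absorb, and let $T\to\infty$. This proves (6.1).

We use (6.1) for only three fixed pairs $(s,\alpha)$. Hence $\varepsilon_0$ does not depend on $p$ or $A$.

### Proof of (1.3)

By (S1) with $\vartheta=-\frac14$ and (6.1), $f\in(X_{5/4},\frac38)$. Lemma 1.1 then gives $h\in(X_1,\frac34)$. Now (M2) and (S2) give $f\in(L^\infty,\frac12)$, with norm $O(\varepsilon)$. Together with (3.1) for $g_1$, this is (1.3). Theorem 1 is proved. ∎

### Proof of Theorem 2

Regard (5.1) as a linear equation for $g_1$, with the coefficient $g_1+2\sqrt\mu f$ frozen. By Lemma 3.1, its linear operator has norm at most $\lambda+C\varepsilon<1$ on every $Z_{j,q}$. The Neumann series therefore gives $\|g_1\|_{Z_{j,p}}\lesssim A$.

By (3.1) and interpolation, $g_1$ satisfies both claimed estimates with the exponent $\beta$. By Lemma 3.1(d),

$$S\in(L^p\cap L^\infty,\beta)\subset(X_{-2\vartheta}\cap L^2,\beta)\qquad(0\le\vartheta\le\theta).$$

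It remains to estimate $f$.

1. By (S1) with $\vartheta=0$ and (6.1), $f\in(X_{1/8},\frac1{16})\cap(X_{3/4},\frac38)$. By Lemma 1.1, $h\in(X_{-5/4},\frac18)\cap(X_0,\frac34)$.

2. By (M1), $\mathcal Uh\in(X_{-1/4},\frac18)\subset(L^2,\frac18)$. With (S3), this gives $f\in(L^2,\min(\theta,\frac18))$.

3. Therefore $h\in(L^1\cap L^\infty,0)\subset(X_{-3/2},0)$. By Step 1, (M4) with $\alpha=0$ and (S2) with $\vartheta=0$, we get $f\in(L^\infty,\frac34)$.

4. Suppose $f\in(L^2,\alpha)$ with $0\le\alpha\le\theta$. By Step 3, $h\in(L^1\cap L^\infty,2\alpha)$. Then (M3) and (S3) give $f\in(L^2,\min(2\alpha,\theta))$. Starting from Step 2, three iterations give $f\in(L^2,\theta)$.

5. By Steps 3 and 4, $h\in(X_{-3/2},\theta)\cap(X_0,\theta+\frac34)$. If $p\ge\frac32$ or $j>5+\frac a2$, then $\theta+\frac34=\frac3{2p}<\beta$. So (M4) and (S2) give $f\in(L^\infty,\frac3{2p})$.

Each estimate is linear or quadratic in the preceding ones. The final norms are thus bounded by a polynomial in $A$ without constant term. The factor $\sqrt\mu$ supplies the required velocity weights, and the theorem follows. ∎

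## 7. Proof of Theorem 3

Let

$$\Psi=\tfrac\eta2\langle v\rangle^{-5}\mathbf 1_{|v|\le R},\qquad\varphi=\mu^{-1/2}\Psi .$$

Then $\|P\varphi\|\ge c\int|v|^2\Psi\,dv\to\infty$ as $R\to\infty$.

Let $\Omega\subset\mathbb R^3_v$ be a ball of volume 1. All norms on $\mathcal N$ are equivalent, and $e^{-tL}\varphi\to P\varphi$ by the spectral theorem. We can therefore fix $R$, and then $T$, such that

$$\|\sqrt\mu\,e^{-TL}\varphi\|_{L^2(\Omega)}\ge2/\eta.\tag{7.1}$$

For small dyadic $r$, choose a real function $\chi=\Delta_r\chi$ with $\|\chi\|_2=1$, and put $g_0=\chi(x)\Psi(v)$. Then $\|\chi\|_\infty\lesssim r^{3/2}$ and $\|\chi\|_X\le2r^{1/2}$. For $r$ small enough:

* $\mu+g_0\ge0$;
* $|g_0|_{5,2}+|g_0|_{5,\infty}\le\eta$ and $|g_0|_{5,X}\le\eta r^{1/2}$;
* Theorem 1 applies with $j=k=7$ and $\varepsilon\le C_Rr^{1/2}$.

Let $g^{\rm lin}$ be the function corresponding to $\mathbf z_0$ in Section 5. It solves $g^{\rm lin}=\mathcal Tg_0+\mathcal{DK}g^{\rm lin}$. So does $\sqrt\mu\,e^{-t(v\cdot\nabla_x+L)}(\chi\varphi)$, and the two coincide by Lemma 5.1.

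Expanding in powers of the bounded operator $K$ and using dominated convergence, we have

$$e^{-T(L+iv\cdot\xi)}\varphi\to e^{-TL}\varphi\quad\text{in }L^2_v\text{ as }\xi\to0 .$$

Plancherel's theorem and (7.1) then give

$$|\Delta_rg^{\rm lin}(T)|_{0,2}\ge\|g^{\rm lin}(T)\|_{L^2(\mathbb R^3\times\Omega)}\ge2/\eta-o(1)\qquad(r\to0).$$

On the other hand, (5.3) gives

$$|\Delta_r(g-g^{\rm lin})(T)|_{0,2}\lesssim r^{-1/2}\varepsilon^2\le C_Rr^{1/2}.$$

Hence $|\Delta_rg(T)|_{0,2}\ge1/\eta$ for small $r$. It follows that $|g(T)|_{0,2}\ge1/\eta$ and

$$|g(T)|_{0,X}\ge r^{1/2}/\eta\ge\eta^{-1}|g_0|_{5,X}.\qquad∎$$
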